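# Cutting the Hilbert Cube into Pieces: Strong Infinite Dimension, Borel Isomorphism and Morava K-Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Countable decomposition erases finite dimension. We study what it leaves of infinite dimension, and settle the strongly infinite-dimensional case of the second-level Borel isomorphism problem. First, we construct continuum many strongly infinite-dimensional compacta, none of which is a countable union of subspaces embeddable in another. No two of them are Borel isomorphic at any finite level, and none is so isomorphic to the Hilbert cube. Second, for every $m\ge3$ we construct a compactum of integral cohomological dimension $m$ that is not a countable union of subspaces of smaller cohomological dimension. Finally, we show that a compactum can map onto the Hilbert cube, injectively on the complex cobordism of all closed pairs, and still fail to contain the Hilbert cube piecewise.

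## 1. Summary

### 1.1. Introduction

A square does not embed in the Cantor set, but it is the union of three sets that do. Once a space may be cut into countably many arbitrary pieces, finite dimension is no longer visible. Write $X\le_\sigma Y$ if $X$ is a countable union of subspaces, each of which embeds in $Y$. The spaces below the Cantor set in this preorder are the countable-dimensional ones. At the top is the Hilbert cube $Q$, and we call $Y$ *$\sigma$-universal* if $Q\le_\sigma Y$.

This preorder governs the Borel isomorphisms of finite level, which Jayne [8] introduced to classify Banach algebras of Baire functions. It also has a pointwise meaning: for Polish spaces, $X\le_\sigma Y$ if and only if, relative to some oracle, every point of $X$ is computably equivalent to a point of $Y$ [9].

The *second-level Borel isomorphism problem* asked whether every Polish space is either countable-dimensional or $\sigma$-universal (see [12, 13]). Kihara and Pauly [9] answered no, with continuum many pairwise incomparable compacta. Their compacta have property $C$, so they are weakly infinite-dimensional.

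The strongly infinite-dimensional compacta, which admit an essential map onto $Q$, are the natural candidates for $\sigma$-universality. Here the best known result concerns the first Borel level. The work of Chatyrko and E. Pol [1] yields continuum many first-level types of strongly infinite-dimensional Cantor manifolds, and Kihara and Pauly [9, §2] point out that this argument gives nothing at the second level. To our knowledge, the following has remained open.

> **Problem A.** Is every strongly infinite-dimensional compactum $\sigma$-universal? If not, how many types of such compacta are there?

Dranishnikov's infinite-dimensional compacta of finite cohomological dimension [2] raise a related question.

> **Problem B.** Does countable decomposition erase cohomological dimension? That is, is there an $m$ such that every compactum of finite integral cohomological dimension is a countable union of subspaces with $\dim_{\mathbb Z}\le m$?

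We solve both problems. The pieces of a decomposition need not be definable in any way, so we do not examine them individually. We give each piece an extension problem that it can solve, and combine the solutions into a single map into a join. Algebraic topology can then show that no such map exists.

### 1.2. Results

In Section 2, we show how to combine piecewise solutions. In Section 3, we construct compacta that solve prescribed extension problems and retain the cohomology of $Q$.

In Section 4, we apply these tools to Morava K-theory and obtain the following.

- For each odd prime $p$ and each $n\ge1$, there is a strongly infinite-dimensional compactum $X_{p,n}$ with $\dim_{\mathbb Z}X_{p,n}=n+2$ that is not a countable union of subspaces with $\dim_{\mathbb Z}\le n+1$ (Theorem 10). This answers Problem B negatively.
- There are strongly infinite-dimensional compacta $X_S$, indexed by the nonempty sets $S$ of odd primes, such that $\dim_{\mathbb Z}X_S=3$ and
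$$X_S\le_\sigma X_T\iff S\subseteq T$$
(Theorem 12). None is $\sigma$-universal. This answers Problem A.
- The same ordering is realized by strongly infinite-dimensional Cantor manifolds (Corollary 14).

In Section 5, we show that finite cohomological dimension is not the only obstruction.

- There is a compactum that is not $\sigma$-universal, although it has a map onto $Q$ that is injective on all closed pairs in every $MU$-module cohomology theory (Theorem 16).

### 1.3. Notations and Conventions

Spaces are separable and metrizable, and maps are continuous. A *compactum* is a compact space. A *polyhedron* is a nonempty, countable, locally finite simplicial complex. Polyhedra are ANRs, so Borsuk's homotopy extension theorem applies to maps into them.

A space is *countable-dimensional* if it is a countable union of finite-dimensional, or equivalently zero-dimensional, subspaces. It is *strongly infinite-dimensional* if it has a sequence of pairs of disjoint closed sets such that any choice of partitions between them has nonempty intersection. Such a space is not countable-dimensional [6].

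We have $\dim X\le1$ if and only if $S^1$ is an absolute extensor for $X$. We write $\dim_{\mathbb Z}X\le m$ if $K(\mathbb Z,m)$ is an absolute extensor for $X$. This condition is monotone in $m$, passes to subspaces, and satisfies the countable closed sum theorem (see [4, 18]).

An *$n$-th level Borel isomorphism* is a bijection that preserves $\mathbf\Sigma^0_{n+1}$ sets in both directions. If Polish spaces $X,Y$ are Borel isomorphic at a finite level, then $X\le_\sigma Y$ and $Y\le_\sigma X$ [12, 15].

For a spectrum $E$ and a compact pair $(X,B)$, the group $E^*(X,B)$ is the Čech extension of $E$-cohomology from compact polyhedral pairs. It is homotopy invariant and exact, it depends only on $X/B$, and it takes inverse limits to direct limits.

For each compact polyhedron $K$, fix a finite-dimensional cube $D_K$ of positive dimension that contains $K$ as a subpolyhedron. If $K$ is a sphere, take $K=\partial D_K$. A map $\varphi:K\to L$ of compact polyhedra extends to a map $\bar\varphi:D_K\to D_L$. The induced map $D_K/K\to D_L/L$ represents the suspension $\Sigma\varphi$. Products of pairs have their usual meaning:
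$$(X,B)\times(Y,C)=(X\times Y,\ B\times Y\cup X\times C).$$
Finally, $\mu_k:S^1\to S^1$ is the map $z\mapsto z^k$.

## 2. Solving Extension Problems Piece by Piece

### 2.1. Extension Problems

**Definition 1.** Let $\varphi:K\to L$ be a map from a compact polyhedron to a polyhedron. A *$\varphi$-problem* on a space $Z$ is a pair $(F,g)$, where $F\subseteq Z$ is closed and $g:F\to K$ is a map. A set $A\subseteq Z$ *solves* $(F,g)$ if $\varphi g|_{A\cap F}$ extends to a map $A\to L$. We write $Z\,\tau\,\varphi$ if $Z$ solves every $\varphi$-problem on $Z$.

Whether $A$ solves $(F,g)$ depends only on the homotopy class of $g|_{A\cap F}$. If $A$ solves a problem, so does every subset of $A$. The property $Z\,\tau\,\varphi$ passes to closed subspaces and to topological sums.

The next proposition is a form of a standard neighborhood extension argument (compare [18]).

**Proposition 2.** *Let $A$ be any subset of a space $Z$.*

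1. *Every map $\psi$ from $A$ to a polyhedron $L$ is homotopic to the restriction of a map defined on an open neighborhood of $A$.*
2. *If $A$ solves a problem on $Z$, then so does some open neighborhood of $A$.*

*Proof.* (1) Embed $L$ as a closed subset of $\ell_2$, and let $\rho:O\to L$ be a retraction of an open neighborhood. Put
$$\eta(y)=\min\{1,\operatorname{dist}(y,\ell_2\setminus O)\}.$$
For $a\in A$, choose an open set $U_a\ni a$ such that $\|\psi(b)-\psi(a)\|<\eta(\psi(a))/2$ for all $b\in A\cap U_a$. Take a locally finite partition of unity $(\lambda_a)$ on $U=\bigcup_aU_a$ subordinate to these sets, and put $\theta=\sum_a\lambda_a\psi(a)$.

The function $\eta$ is $1$-Lipschitz. Hence $b\in A\cap U_a$ implies $\|\psi(b)-\psi(a)\|<\eta(\psi(b))$. By convexity of balls, the segment from $\psi(b)$ to $\theta(b)$ lies in $O$ for every $b\in A$. Replace $U$ by $\theta^{-1}(O)$. Then $\rho\theta:U\to L$ is the required map.

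(2) Let $\psi:A\to L$ extend $\varphi g|_{A\cap F}$, and take $U$ and $\theta$ as above. Consider the points $x\in U\cap F$ for which the segment from $\theta(x)$ to $\varphi g(x)$ is not contained in $O$. They form a closed subset of $U$ that misses $A$. After removing this set from $U$, we have $\varphi g|_{U\cap F}\simeq\rho\theta|_{U\cap F}$. Therefore $U$ solves $(F,g)$. ∎

### 2.2. Arbitrary Subspaces

We will need to pass from a compactum with $Y\,\tau\,\varphi$ to its arbitrary subspaces. The following two forms of inheritance suffice.

**Proposition 3.** *Let $\Phi$ be a family of maps between compact polyhedra. Let $Y$ be a compactum with $Y\,\tau\,\varphi$ for all $\varphi\in\Phi$, and let $A\subseteq Y$.*

1. *Given two problems on $A$, each for a map in $\Phi$, there are sets $A_0,A_1$ with $A=A_0\cup A_1$ such that $A_0$ solves the first problem and $A_1$ solves the second.*
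2. *If $\mu_p\in\Phi$, then $A\,\tau\,\mu_{p^2}$.*

*Proof.* Let $(F,g)$ be a problem on $A$. By Proposition 2 (1), there is a map $\tilde g$ on an open set $O\supseteq F$ of $Y$ with $\tilde g|_F\simeq g$. Put
$$V=Y\setminus(\overline F\setminus O),\qquad \tilde F=V\cap\overline F.$$
Then $V$ is an open neighborhood of $A$, the pair $(\tilde F,\tilde g|_{\tilde F})$ is a problem on $V$, and $\tilde F\cap A=F$. If two problems are given, intersect the two neighborhoods. Thus it suffices to prove both assertions when $A$ is an open set $V$.

Choose a proper map $t:V\to[0,\infty)$, and put
$$W_i=\bigcup_{k\in\mathbb N}t^{-1}[2k+i,\,2k+i+1]\qquad(i=0,1).$$
These sets are closed in $V$ and cover $V$. Each is a topological sum of compact subsets of $Y$. Hence $W_i\,\tau\,\varphi$ for all $\varphi\in\Phi$, which proves (1).

For (2), let $(F,g)$ be a problem on $V$ with values in $S^1$. Since $W_0\,\tau\,\mu_p$, the map $g^p$ extends to a map $h:F\cup W_0\to S^1$. Since $W_1\,\tau\,\mu_p$, the map $h^p$ extends over $F\cup W_0\cup W_1=V$. This extension agrees with $g^{p^2}$ on $F$. ∎

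**Corollary 4.** *Let $p\ne q$ be primes, and let $Y,Y'$ be compacta with $Y\,\tau\,\mu_p$ and $Y'\,\tau\,\mu_q$. Every space that embeds in both $Y$ and $Y'$ has dimension at most $1$.*

*Proof.* Let $g$ be a map from a closed subset of such a space to $S^1$. By Proposition 3 (2), the maps $g^{p^2}$ and $g^{q^2}$ have extensions $u$ and $v$ over the whole space. If $ap^2+bq^2=1$, then $u^av^b$ extends $g$. ∎

### 2.3. From Countably Many Pieces to a Single Map

**Notation.** Given maps $\varphi_j:K_j\to L_j$ $(j\in\mathbb N)$ as in Definition 1, identify $Q$ with $\prod_jD_{K_j}$. For a map $f=(f_j):X\to Q$, put $F_j=f_j^{-1}(K_j)$. We call the $\varphi_j$-problem $(F_j,f_j|_{F_j})$ the *$j$-th coordinate problem*.

**Proposition 5 (Gluing).** *Suppose that $X$ is compact, that $X=\bigcup_jA_j$, and that $A_j$ solves the $j$-th coordinate problem for every $j$. Then there are $m\in\mathbb N$ and compact subpolyhedra $L_j'\subseteq L_j$ containing $\varphi_j(K_j)$ such that*
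$$(\bar\varphi_0f_0,\dots,\bar\varphi_mf_m):\Big(X,\bigcup_{j\le m}F_j\Big)\longrightarrow\prod_{j\le m}(D_{L_j'},L_j')\tag{$*$}$$
*is homotopic, as a map of pairs, to a map into the second member of the target pair. If $L_j$ is compact, one may take $L_j'=L_j$.*

*Proof.* By Proposition 2 (2), we may assume that each $A_j$ is open. By compactness, there are $m$ and compact sets $C_j\subseteq A_j$ $(j\le m)$ that cover $X$.

The map $\varphi_jf_j|_{F_j}$ extends to a map $C_j\cup F_j\to L_j$. Let $L_j'$ be any compact subpolyhedron containing both the image of this extension and $\varphi_j(K_j)$. Extend it further to a map $\Psi_j:X\to D_{L_j'}$.

The straight-line homotopy from $\bar\varphi_jf_j$ to $\Psi_j$ is stationary on $F_j$. So $(*)$ is homotopic to $(\Psi_0,\dots,\Psi_m)$ as a map of pairs. Every $x\in X$ belongs to some $C_j$, and then $\Psi_j(x)\in L_j'$. ∎

**Remark.** The second member of the target pair is homotopy equivalent to the join $L_0'*\dots*L_m'$. Passing from a cover to a join is the classical device behind the Schwarz genus [17] and Dydak's union theorem [4].

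## 3. Resolutions

**Definition 6.** Let $E$ be a spectrum.

1. A map $\varphi:K\to L$ of compact polyhedra is *$E$-null* if
$$(\mathrm{id}\times\bar\varphi)^*:E^*\big((W,B)\times(D_L,L)\big)\to E^*\big((W,B)\times(D_K,K)\big)$$
is zero for every compact pair $(W,B)$.
2. A map $f:X\to Y$ of compacta is *$E$-injective* if
$$f^*:E^*(C,B)\to E^*(f^{-1}C,f^{-1}B)$$
is injective for all closed sets $B\subseteq C\subseteq Y$.

By continuity, it suffices to check (1) for polyhedral pairs $(W,B)$. Compositions of $E$-injective maps are $E$-injective. If $E\ne0$, an $E$-injective map is onto, as one sees by taking $C$ to be a point.

We first solve one problem.

**Proposition 7.** *Let $\varphi:K\to L$ be a map of compact polyhedra, and let $(F,g)$ be a $\varphi$-problem on a compactum $X$. There are a compactum $X'$ and a map $r:X'\to X$ such that:*

1. *$X'$ solves $(r^{-1}F,gr)$;*
2. *$r$ is $E$-injective for every $E$ for which $\varphi$ is $E$-null.*

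*Proof.* Extend $g$ to a map from a closed neighborhood $N$ of $F$ to $K$, still denoted by $g$. Put $W=X\setminus\operatorname{int}N$, and define
$$Z_K=\{(x,g(x)):x\in N\}\cup(W\times D_K),$$
$$Z_L=\{(x,\varphi g(x)):x\in N\}\cup(W\times D_L).$$
Let $X'=Z_L\cap(X\times L)$, and let $r$ be the projection to $X$. Over $F$, the set $X'$ is the graph of $\varphi g$. So the projection $X'\to L$ witnesses (1).

For (2), fix closed sets $B\subseteq C\subseteq X$. A superscript $B$ or $C$ will denote the part of a space lying over that set.

Extend $g$ to a map $s:X\to D_K$. Straight-line homotopies in the second coordinate deform $Z_K$ onto the graph of $s$, and $Z_L$ onto the graph of $\bar\varphi s$. Hence the projections $\pi_K,\pi_L$ to $X$ induce isomorphisms from $E^*(C,B)$ onto $E^*(Z_K^C,Z_K^B)$ and $E^*(Z_L^C,Z_L^B)$, respectively.

Consider the triple $(Z_L^C,\ X'^C\cup Z_L^B,\ Z_L^B)$. Its exact sequence becomes, after excision,
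$$E^*\big((W\cap C,W\cap B)\times(D_L,L)\big)\longrightarrow E^*(Z_L^C,Z_L^B)\longrightarrow E^*(X'^C,X'^B).$$
The same construction for $Z_K$ and $Z_K\cap(X\times K)$ gives a corresponding sequence with $K$ in place of $L$. The map $\mathrm{id}\times\bar\varphi:Z_K\to Z_L$ is a map of the two triples, so it induces a map between the sequences.

Suppose that $w\in E^*(C,B)$ and $r^*w=0$. Then $\pi_L^*w$ comes from a class in the left-hand group. Since $\varphi$ is $E$-null, this class is killed by $(\mathrm{id}\times\bar\varphi)^*$. Therefore
$$\pi_K^*w=(\mathrm{id}\times\bar\varphi)^*\pi_L^*w=0,$$
and so $w=0$. ∎

**Theorem 8.** *Let $\Phi$ be a nonempty countable family of maps between compact polyhedra. There are a compactum $X$ and a map $f:X\to Q$ such that:*

1. *$X\,\tau\,\varphi$ for every $\varphi\in\Phi$;*
2. *$f$ is $E$-injective for every $E$ for which all members of $\Phi$ are $E$-null.*

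*Proof.* We construct an inverse sequence $Q=X_0\leftarrow X_1\leftarrow\cdots$.

When $X_i$ has been defined, fix a countable base of $X_i$. For each $\varphi:K\to L$ in $\Phi$, and each finite union $N$ of closures of basic open sets, list one problem $(N,g)$ for each homotopy class of maps $g:N\to K$. There are only countably many such classes, so the list for $X_i$ is countable.

By dovetailing, arrange that every problem on the list for $X_i$ is treated at some stage $j\ge i$. To treat it, pull it back to $X_j$ and obtain $X_{j+1}\to X_j$ from Proposition 7.

Let $X=\varprojlim X_i$, with projections $\pi_i$, and put $f=\pi_0$. Then (2) follows from the continuity of $E^*$.

For (1), let $(F,g)$ be a $\varphi$-problem on $X$. Since $F=\varprojlim\pi_i(F)$ and $K$ is an ANR, we have $g\simeq g'\pi_i|_F$ for some $i$ and some map $g':\pi_i(F)\to K$. Extend $g'$ over a neighborhood of $\pi_i(F)$. This neighborhood contains a set $N\supseteq\pi_i(F)$ of the listed kind, and we may replace $g'|_N$ by its listed representative. By construction, $\varphi g'\pi_i|_{\pi_i^{-1}N}$ extends over $X$. Hence so does $\varphi g$. ∎

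**Remark.** The scheme of solving extension problems one at a time, while protecting classes in a generalized cohomology theory, is due to Dranishnikov [2]. It was developed by Dydak and Walsh [5] and by Levin [10, 11], who used it to separate extension dimensions. Our applications require the protection of all classes on all closed pairs of $Q$. Proposition 7 provides this, and it also applies to maps $\varphi$ that do not factor through an acyclic complex.

## 4. Primes and Heights

### 4.1. Morava K-Theory versus Countable Unions

Fix an odd prime $p$ and an integer $n\ge1$. Let $K(n)$ be the $n$-th Morava K-theory at $p$. We use the following facts.

- **(K1)** The coefficient ring $\mathbb F_p[v_n^{\pm1}]$ is a graded field. On compact polyhedral pairs, $K(n)^*$ is dual to $K(n)_*$ and satisfies the Künneth isomorphism.
- **(K2)** (Ravenel–Wilson [16]) The reduced $K(n)$-homology of $K(\mathbb Z,n+2)$ is zero, and that of $K(\mathbb Z,n+1)$ is nonzero.

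By (K1), a map of compact polyhedra that is zero on reduced $K(n)$-homology is $K(n)$-null. For instance, $\mu_p$ is $K(n)$-null.

**Proposition 9.** *Let $f:X\to Q$ be a $K(n)$-injective map of compacta.*

1. *If $\varphi:K\to L$ is nonzero on reduced $K(n)$-homology, then $X$ is not a countable union of subspaces $A$ with $A\,\tau\,\varphi$.*
2. *$X$ is strongly infinite-dimensional.*

*Proof.* Let $\varphi$ be as in (1), and put $\varphi_j=\varphi$ for every $j$. We claim that $X$ has no cover $(A_j)$ in which $A_j$ solves the $j$-th coordinate problem for every $j$.

Suppose that it has one, and take $m$ and $L_j'$ from Proposition 5. Then $(*)$ induces zero on $K(n)^*$. On the other hand, $(*)$ is the composition of three maps:

- the map $f$, which is injective on cohomology;
- the projection from $Q$ to $\prod_{j\le m}(D_K,K)$, where $Q$ is paired with the preimage of the second member; this is a homotopy equivalence of pairs;
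- the product of the maps $\bar\varphi:(D_K,K)\to(D_{L_j'},L_j')$.

Each map $\varphi:K\to L_j'$ is nonzero on reduced homology, because its composition with the inclusion into $L$ is. By (K1), the third map is therefore nonzero on cohomology. Thus $(*)$ is nonzero on $K(n)^*$, a contradiction.

The claim gives (1) at once. For (2), apply it to the identity map of $S^0=\{0,1\}$. If $P_j$ is a partition between $f_j^{-1}(0)$ and $f_j^{-1}(1)$, then $X\setminus P_j$ solves the $j$-th coordinate problem. Hence $\bigcap_jP_j\ne\emptyset$. ∎

### 4.2. Cohomological Dimension Survives Decomposition

**Theorem 10.** *For every odd prime $p$ and every $n\ge1$, there is a strongly infinite-dimensional compactum $X_{p,n}$ such that:*

1. *$X_{p,n}\,\tau\,\mu_p$;*
2. *$\dim_{\mathbb Z}X_{p,n}=n+2$;*
3. *$X_{p,n}$ is not a countable union of subspaces $A$ with $\dim_{\mathbb Z}A\le n+1$.*

*Proof.* Choose a polyhedron $P$ of type $K(\mathbb Z,n+2)$. The $K(n)$-homology of a compact polyhedron is finitely generated, and homology commutes with increasing unions of subcomplexes. So by (K2), we can exhaust $P$ by compact subpolyhedra $P_0\subseteq P_1\subseteq\cdots$ such that each inclusion $P_i\to P_{i+1}$ is zero on reduced $K(n)$-homology.

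Apply Theorem 8 to the family consisting of these inclusions and $\mu_p$. We obtain a compactum $X_{p,n}$ satisfying (1), together with a $K(n)$-injective map to $Q$. It is strongly infinite-dimensional by Proposition 9 (2).

A map from a closed subset of $X_{p,n}$ to $P$ has its image in some $P_i$. It therefore extends to a map $X_{p,n}\to P_{i+1}$. Thus $\dim_{\mathbb Z}X_{p,n}\le n+2$.

Now choose a polyhedron $L$ of type $K(\mathbb Z,n+1)$. By (K2), it has a compact subpolyhedron $K$ whose inclusion $\varphi:K\to L$ is nonzero on reduced $K(n)$-homology. Every space $A$ with $\dim_{\mathbb Z}A\le n+1$ satisfies $A\,\tau\,\varphi$. Proposition 9 (1) now gives (3), and (3) completes the proof of (2). ∎

**Corollary 11.** *If $\dim_{\mathbb Z}Y\le n+1$, then $X_{p,n}\not\le_\sigma Y$. In particular, no space of finite integral cohomological dimension is $\sigma$-universal.*

*Proof.* The first assertion follows from Theorem 10 (3), since subspaces of $Y$ have $\dim_{\mathbb Z}\le n+1$. The second follows because every $X_{p,n}$ embeds in $Q$. ∎

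**Remark.** A space with $\dim_{\mathbb Z}\le1$ has covering dimension at most $1$. So the previously known strongly infinite-dimensional compacta of finite cohomological dimension (see [10, 11]) already rule out $m=1$ in Problem B. Theorem 10 rules out every $m$.

### 4.3. Continuum Many Types

For a nonempty set $S$ of odd primes, let
$$X_S=\{\infty\}\cup\bigsqcup_{p\in S}X_{p,1}$$
be the one-point compactification of the topological sum. If $S$ is finite, the point $\infty$ is isolated.

**Theorem 12.** *Each $X_S$ is a strongly infinite-dimensional compactum with $\dim_{\mathbb Z}X_S=3$, and is not $\sigma$-universal. Moreover:*

1. *If $S\cap T=\emptyset$, then every space $A$ with $A\le_\sigma X_S$ and $A\le_\sigma X_T$ is countable-dimensional.*
2. *$X_S\le_\sigma X_T$ if and only if $S\subseteq T$.*

*Proof.* The first sentence follows from Theorem 10, the countable closed sum theorem, and Corollary 11.

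(1) Intersect the two decompositions of $A$, and refine them according to the summands of $X_S$ and $X_T$. This writes $A$ as a countable union of sets, each of which either has at most one point, or embeds in both $X_{p,1}$ and $X_{q,1}$ for some $p\in S$ and $q\in T$. By Corollary 4, each of these sets has dimension at most $1$.

(2) If $S\subseteq T$, then $X_S$ embeds in $X_T$. Conversely, suppose that $X_S\le_\sigma X_T$ and $p\in S\setminus T$. Then $X_{p,1}$ lies below both $X_{\{p\}}$ and $X_T$. By (1), it is countable-dimensional, which contradicts Theorem 10. ∎

**Corollary 13.** *There are continuum many strongly infinite-dimensional compacta that are pairwise incomparable under $\le_\sigma$. No two of them are Borel isomorphic at any finite level, and none is Borel isomorphic to $Q$ at any finite level.*

*Proof.* Apply Theorem 12 to continuum many sets of odd primes that are pairwise incomparable under inclusion. ∎

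**Remark.** Strongly infinite-dimensional compacta with $\dim_{\mathbb Z[1/p]}=1$ are known; see Dranishnikov and West [3, Lemma 6]. Property (1) in Theorem 10 is a uniform version of this condition. Its uniformity is what allows Corollary 4 to treat noncompact subspaces.

An *infinite-dimensional Cantor manifold* is an infinite-dimensional compactum in which the complement of every finite-dimensional closed set is connected. The first-level classification mentioned in the Introduction concerns these spaces. We can now lift it to all finite levels.

**Corollary 14.** *There are strongly infinite-dimensional Cantor manifolds $M_S$, indexed by the nonempty sets of odd primes, such that $M_S\le_\sigma M_T$ if and only if $S\subseteq T$.*

*Proof.* Olszewski [14] constructed a compactum $Z$ with $\operatorname{ind}Z=\omega+1$ that is not separated by any finite-dimensional closed set. Every compactum with a transfinite inductive dimension is countable-dimensional [6], so $Z$ is countable-dimensional. Put
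$$M_S=\operatorname{cone}(X_S)\times Z.$$
This compactum contains $X_S$, so it is strongly infinite-dimensional.

Let $P\subseteq M_S$ be closed and finite-dimensional, and suppose that $M_S\setminus P$ is the disjoint union of open sets $U$ and $V$. Each slice $(\{y\}\times Z)\setminus P$ is nonempty and connected. Hence the projections of $U$ and $V$ form a disjoint open cover of the cone. Since the cone is connected, $U$ or $V$ is empty. Thus $M_S$ is a Cantor manifold.

If $S\subseteq T$, then $M_S$ embeds in $M_T$. For the converse, first note that
$$(X_{q,1}\times2^{\mathbb N})\,\tau\,\mu_q.$$
Indeed, every slice $X_{q,1}\times\{c\}$ solves any given $\mu_q$-problem. By Proposition 2 (2) and compactness, so does $X_{q,1}\times O$ for some clopen set $O\ni c$. Now pass to a finite clopen partition of $2^{\mathbb N}$.

Since $[0,1)\times Z$ is countable-dimensional, $M_T$ is a countable union of sets that are zero-dimensional or embed in $X_{q,1}\times2^{\mathbb N}$ for some $q\in T$. If $p\in S\setminus T$ and $M_S\le_\sigma M_T$, then Corollary 4 makes $X_{p,1}$ countable-dimensional. This is a contradiction. ∎

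## 5. Beyond Complex Cobordism

Corollary 11 might suggest that a compactum becomes $\sigma$-universal once it carries enough of the cohomology of $Q$. We now show that even complex cobordism is not enough.

### 5.1. An Infinite Product That Never Vanishes

Let $\mathbb S$ be the sphere spectrum, and let $C^\vee$ be the Spanier–Whitehead dual of a finite spectrum $C$. For a prime $p$, let $I_p$ be the Brown–Comenetz dual of the $p$-local sphere, so that
$$[Y,I_p]=\operatorname{Hom}(\pi_0Y,\mathbb Z/p^\infty).$$
We use the known fact that $BP\wedge I_p=0$ (see [7, §7]). The spectrum $I_p$ is $p$-local, and $MU_{(p)}$ is a wedge of suspensions of $BP$. Hence $MU\wedge I_p=0$.

**Proposition 15.** *There are finite spectra $L_j$ and maps $y_j:\mathbb S\to L_j$ $(j\in\mathbb N)$ such that:*

1. *each $y_j$ has zero Hurewicz image in $MU_0(L_j)$;*
2. *$y_0\wedge\dots\wedge y_m\ne0$ for every $m$.*

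*Proof.* It suffices to prove the following. For every finite spectrum $C$ and every nonzero $x\in\pi_0C$, there is a map $y$ from $\mathbb S$ to a finite spectrum, with zero Hurewicz image, such that $x\wedge y\ne0$. One then argues by induction, starting from the identity of $\mathbb S$.

Write $MU$ as the union of finite subspectra $T_0\subseteq T_1\subseteq\cdots$ containing the unit $\mathbb S\to MU$. Dualize the map $\mathbb S\to T_k$, and form the cofiber sequence
$$T_k^\vee\longrightarrow\mathbb S\xrightarrow{\ z_k\ }R_k.$$
The inclusion $T_k\to MU$ is an element of $MU_0(T_k^\vee)$ whose image in $MU_0(\mathbb S)$ is $1$. By exactness, $z_k$ has zero Hurewicz image.

Choose a prime $p$ and a homomorphism $\chi:\pi_0C\to\mathbb Z/p^\infty$ with $\chi(x)\ne0$. Regard $\chi$ as an element of $[C,I_p]=\pi_0(C^\vee\wedge I_p)$. Its composition with $C\wedge T_k^\vee\to C$ corresponds to its image in $\pi_0(C^\vee\wedge T_k\wedge I_p)$. The direct limit of these groups is
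$$\pi_0(C^\vee\wedge MU\wedge I_p)=0.$$
So for some $k$, the homomorphism $\chi$ vanishes on the image of $\pi_0(C\wedge T_k^\vee)\to\pi_0C$. Consequently $x$ is not in this image. By exactness, $x\wedge z_k\ne0$, and we take $y=z_k$. ∎

### 5.2. A Cohomologically Large Compactum That Is Not Universal

**Theorem 16.** *There are a compactum $X$ and a map $f:X\to Q$ such that $f$ is $E$-injective for every $MU$-module spectrum $E$, but $X$ is not $\sigma$-universal.*

*Proof.* After suspension, each $y_j$ from Proposition 15 is represented by a map of compact polyhedra $\varphi_j:K_j\to L_j$, where $K_j$ is a sphere. We now use $L_j$ for the polyhedron.

We first check that $\varphi_j$ is $E$-null for every $MU$-module $E$. Let $(W,B)$ be a compact polyhedral pair, and put $Y=W/B$. Any stable map from $Y\wedge\Sigma L_j$ to a suspension of $E$ factors through the unit map
$$Y\wedge\Sigma L_j\longrightarrow MU\wedge Y\wedge\Sigma L_j.$$
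The composition of this unit map with $\mathrm{id}_Y\wedge\Sigma\varphi_j$ is the smash product of $\mathrm{id}_Y$ with a suspension of the Hurewicz image of $y_j$. It is therefore zero, as required.

Apply Theorem 8 to $\Phi=\{\varphi_j:j\in\mathbb N\}$. This gives $f:X\to Q$ with the stated injectivity, and with $X\,\tau\,\varphi_j$ for all $j$.

Suppose that $Q=\bigcup_iB_i$, where each $B_i$ embeds in $X$. Consider the coordinate problems associated with $(\varphi_j)$ and the *identity* map of $Q$. Restrict the $2i$-th and $(2i+1)$-st of these problems to $B_i$. By Proposition 3 (1), we can write $B_i=A_{2i}\cup A_{2i+1}$, where $A_j$ solves the $j$-th problem.

By Proposition 5, there is an $m$ such that the induced pointed map
$$Q\Big/\bigcup_{j\le m}F_j\longrightarrow\bigwedge_{j\le m}D_{K_j}/K_j\longrightarrow\bigwedge_{j\le m}D_{L_j}/L_j$$
is null-homotopic. The first arrow is a homotopy equivalence. The second represents $\Sigma\varphi_0\wedge\dots\wedge\Sigma\varphi_m$. Hence $y_0\wedge\dots\wedge y_m=0$, contrary to Proposition 15. ∎

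**Remark.** The $MU$-modules include ordinary cohomology with arbitrary coefficients, complex K-theory, and all Morava K-theories. So the compactum in Theorem 16 is strongly infinite-dimensional, by Proposition 9. It also has infinite cohomological dimension over every nonzero abelian group, since the relative classes of the cubes in $Q$ survive in it.

**Remark.** We have not characterized the $\sigma$-universal compacta. In particular, we do not know whether a compactum must be $\sigma$-universal if it has a map to $Q$ that is $E$-injective for *every* spectrum $E$.
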